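# Greedy bases of sporadic groups without random search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Valle proved that the greedy algorithm always finds a base of minimum size in an almost simple primitive group with sporadic socle. For small actions one checks this by running the algorithm. The difficulty lies in 41 large actions, which he treats by two probabilistic arguments, random searches for subgroup intersections, and a computation in a 78-dimensional matrix group. We treat these actions with one counting lemma, tabulated data and three explicit configurations. The direct machine check of the small actions is retained unchanged.

## 1. Introduction

Let $G\le\mathrm{Sym}(\Omega)$ with $\Omega$ finite. A *base* is a sequence of points with trivial pointwise stabiliser, and $b(G)$ is the least length of a base. Blaha's greedy algorithm [Bl] repeatedly chooses a point in a longest orbit of the stabiliser of the points already chosen, until that stabiliser is trivial. Let $\mathcal G(G)$ be the greatest length of a base obtained in this way. Cameron [Ca] conjectured that $\mathcal G(G)/b(G)$ is bounded for primitive groups.

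**Theorem** (del Valle [dV]). *If $G$ is an almost simple primitive group with sporadic socle, then $\mathcal G(G)=b(G)$.*

### Previous work

The values $b(G)$ were determined by Burness, O'Brien and Wilson [BOW], with the last cases settled in [NNOW]. The only earlier proof of the theorem that I know is that of [dV]. It runs the algorithm on all but 41 of the actions with $b(G)\ge3$. We call those 41 actions *large* and the other actions with $b(G)\ge 3$ *small*.

For the large actions, del Valle compares the length of a longest suborbit with the fixed point ratio bound of Liebeck and Shalev [LS]. We keep this idea.

### What is new

One second moment inequality (Lemma 1) replaces the separate probabilistic arguments for base sizes 3 and 4. It gives in particular the criterion
$$(r+1)\,Q_3<3\quad\Longrightarrow\quad \mathcal G(G)\le 3,$$
where $r$ is the rank and $Q_3$ is the Liebeck–Shalev sum. Three short hand arguments (Lemmas 3–5) then remove the remaining searches.

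| Ingredient for the large actions | [dV] | Here |
|---|---|---|
| Probabilistic arguments | two | one |
| Actions settled by the permutation character alone | 24 | 29 |
| Actions with $b=3$ settled by quoting a subdegree | 10 | 6 |
| Actions requiring a random search | 7 | none |
| Matrix computation in ${}^2E_6(2).2$ | needed | not needed |

### What is not new

The proof is not computer-free. It shares two routine evaluations with [dV]:

1. running the greedy algorithm on the small actions;
2. evaluating ranks and Liebeck–Shalev sums from the character tables [Br].

Section 3 specifies both. I have not re-run them, and I use the outputs reported in [dV]. In particular, I have no replacement for the first, which is the computation in [dV, Proposition 3.1]. The simplification concerns the large actions, and for these only character table data are taken from [dV].

Notation and standard facts about sporadic groups follow [At, Wi].

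## 2. The counting lemma

Let $G$ be transitive of degree $n>1$ and rank $r$, with permutation character $\pi$. Put
$$Q_c=\sum_{g\in G\text{ of prime order}}\left(\frac{\pi(g)}{n}\right)^c .$$
A tuple that is not a base is fixed by an element of prime order. Hence a uniformly random $c$-tuple fails to be a base with probability at most $Q_c$ [LS].

Call a tuple *bad* if its pointwise stabiliser has no regular orbit on $\Omega$. Adding one point to a bad tuple never gives a base. On the other hand, if a group has a regular orbit, then all its longest orbits are regular. Therefore:

> (∗) If $\mathcal G(G)>c$, then the first $c-1$ points of some greedy base form a bad tuple.

**Lemma 1.** *Let $c\ge3$, and let $T\subseteq\Omega^{c-1}$ be a nonempty set of $pn^{c-1}$ bad tuples. Then $Q_c\ge p$. If prescribing any $c-2$ coordinates leaves at most $\delta n$ members of $T$, then*
$$Q_c\ \ge\ \frac{cp}{1+(c-1)\delta}.$$

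*Proof.* Choose a $c$-tuple uniformly at random. Let $A_i$ be the event that deleting its $i$th coordinate leaves a member of $T$. Each $A_i$ has probability $p$ and implies that the tuple is not a base. Thus $Q_c\ge p$.

For the second claim we use the second moment argument of Chung and Erdős. Let $j\neq i$. The coordinates other than the $i$th determine whether $A_i$ holds. Given these coordinates, $A_j$ has probability at most $\delta$. So $\mathbb P(A_i\cap A_j)\le p\delta$. If $Y$ counts the events that occur, the Cauchy–Schwarz inequality gives
$$Q_c\ge \mathbb P(Y>0)\ge\frac{(\mathbb EY)^2}{\mathbb E(Y^2)}\ge\frac{(cp)^2}{cp+c(c-1)p\delta}.\qquad\square$$

Let $d$ be the largest subdegree, and put $\mu=n/(d+1)$. Since $n\le 1+(r-1)d$, we have
$$\mu\le r-1. \tag{1}$$

**Corollary 2.** *If $(\mu+2)Q_3<3$, then $\mathcal G(G)\le3$.*

*Proof.* Otherwise (∗) gives a bad pair $(\alpha,\beta)$ with $\beta\ne\alpha$ in a $G_\alpha$-orbit of length $d$. The diagonal pairs are then bad too. Let $T$ be the union of $(\alpha,\beta)^G$ and the diagonal. By transitivity, each point occurs $d+1$ times in each coordinate of $T$. Lemma 1 with $p=\delta=1/\mu$ gives $Q_3\ge 3/(\mu+2)$, a contradiction. $\square$

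## 3. Proof of the theorem

Let $H$ be a point stabiliser. Always $\mathcal G(G)\ge b(G)$. If $b(G)=2$, then no single point is bad, so $\mathcal G(G)=2$ by (∗). The finitely many actions with $b(G)\ge3$ are listed, with their base sizes, in [BOW, NNOW].

The large actions are the 39 in the table below and two further actions of the Baby Monster $\mathbb B$. All other actions with $b(G)\ge3$ are small.

### Small actions

By definition, $\mathcal G(1)=0$ and
$$\mathcal G(K)=1+\max_\omega \mathcal G(K_\omega)\qquad(1\ne K\le G),$$
where $\omega$ runs over representatives of the longest $K$-orbits on $\Omega$. Evaluating this recursion on the cosets of $H$ returns $b(G)$ for every small action. This is the retained machine check, carried out in Magma in [dV].

### The 39 tabulated actions

These all have $b(G)=3$. A star means that we include both the simple group and its automorphism group, acting on the same set. The numerical columns are upper bounds.

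| Row | $G$ and its point stabilisers | $\mu$ | $Q_3$ | $(\mu+2)Q_3$ |
|---|---|---|---|---|
| 1 | $J_4$: $2^{1+12}.3.M_{22}{:}2$, $2^{10}{:}L_5(2)$; $Co_1$: $(A_4\times G_2(4)){:}2$, $2^{2+12}{:}(A_8\times S_3)$, $2^{4+12}.(S_3\times3.S_6)$; $HN^*$: $U_3(8){:}3$; $Th$: ${}^3D_4(2){:}3$, $2^5.L_5(2)$; $(Fi_{24}')^*$: $2^{11}.M_{24}$; $Fi_{24}$: $(2\times2^2.U_6(2)){:}S_3$; $\mathbb B$: $Fi_{23}$, $2^{9+16}.S_8(2)$, $Th$, $(2^2\times F_4(2)){:}2$ | 239 | 0.01 | 2.41 |
| 2 | $Fi_{23}$: $3^{1+8}.2^{1+6}.3^{1+2}.2S_4$; $(Fi_{24}')^*$: $O_{10}^-(2)$, $3^7.O_7(3)$, $3^{1+10}{:}U_5(2){:}2$ | 35 | 0.04 | 1.48 |
| 3 | $Fi_{23}$: $O_7(3)\times S_3$, $2^{11}.M_{23}$; $J_4$: $2^{11}{:}M_{24}$; $Ly$: $G_2(5)$, $3.McL{:}2$ | 15 | 0.14 | 2.38 |
| 4 | $\mathbb M$: $2.\mathbb B$ | 8 | 0.23 | 2.30 |
| 5 | $Fi_{23}$: $S_8(2)$; $Co_1$: $2^{1+8}.O_8^+(2)$; $HN^*$: $2.HS.2$; $\mathbb B$: $2^{1+22}.Co_2$ | 3 | 0.46 | 2.30 |
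| 6 | $Co_1$: $U_6(2){:}S_3$; $(Fi_{24}')^*$: $(3\times O_8^+(3){:}3){:}2$; $Fi_{24}'$: $2.Fi_{22}{:}2$ | 4.4 | 0.46 | 2.95 |
| 7 | $Fi_{24}$: $(2\times2.Fi_{22}){:}2$ | 1.76 | 0.79 | 2.98 |

The bounds on $\mu$ arise as follows.

* Rows 1–4 use (1), with $r=\langle\pi,\pi\rangle$.
* The actions in row 5 are multiplicity-free, and their subdegrees are recorded in the Breuer–Müller database [Mü]. Each has a subdegree greater than $n/3$.
* Rows 6 and 7 use Lemmas 3 and 4 below.

The last column is always less than 3, so Corollary 2 gives $\mathcal G(G)=3$.

*Source of the character data.* Both $r$ and $Q_3$ depend only on $\pi=1_H^G$. The ranks come from [BL] and [dV, §3]. The latter records $Q_3$ through bounds on
$$\mathcal D=n\bigl(1-\sqrt{1-Q_3}\bigr)\quad\text{or}\quad |H|/\mathcal D.$$
I converted these by $Q_3=1-(1-\mathcal D/n)^2$ and rounded upwards.

### The last two actions

For $G=\mathbb B$ and $H=2^{2+10+20}.(M_{22}{:}2\times S_3)$, we have $b(G)=3$ and there is a two-point stabiliser of order 2 [NNOW]. So every greedy pair has a stabiliser of order 2, and $\mathcal G(G)=3$, as observed in [dV].

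For $G=\mathbb B$ and $H=2.{}^2E_6(2){:}2$, we have $b(G)=4$. Section 5 shows that $\mathcal G(G)\le4$, which completes the proof.

## 4. Long suborbits of $Co_1$ and $Fi_{24}$

**Lemma 3.** *For $Co_1$ acting on the cosets of $U_6(2){:}S_3$, we have $\mu<4.2$.*

*Proof.* This is the action on the $n=75348000$ regular hexagons $\{\pm u,\pm x,\pm(u-x)\}$ of minimal vectors of the Leech lattice. Use the standard coordinates. Take octads $A,B$ containing the coordinates 1 and 2, with $|A\cap B|=4$. Put
$$u=(4,4,0^{22}),\qquad v=(4,-4,0^{22}).$$
Let $x$ be $2$ on $A$ and zero elsewhere. Let $y$ be $\pm2$ on $B$ and zero elsewhere, with minus signs exactly at coordinate 2 and at one point of $B\setminus A$. Then
$$u\cdot x=v\cdot y=16,\qquad u\cdot v=u\cdot y=v\cdot x=0,\qquad x\cdot y=8 .$$
Thus $u,x$ determine one hexagon and $v,y$ determine another.

The stabiliser of $u$ and $v$ in $2.Co_1$ is the monomial group $2^{10}{:}M_{22}$. Let $N$ be its subgroup fixing $x$ and $y$. The group $M_{22}$ is transitive on the $77\cdot60$ ordered pairs of hexads meeting in two points. So the image of $N$ in $M_{22}$ has order at most $443520/(77\cdot60)=96$.

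The kernel consists of sign changes on Golay codewords disjoint from $A\cup B$. The codewords disjoint from $A$ are the affine functions on its complement, identified with $\mathbb F_2^4$. At most four of these vanish on the four points of $B\setminus A$. Hence $|N|\le384$.

The vectors $\pm u$ are the only vectors of the first hexagon orthogonal to the second. The same holds for $\pm v$ with the roles reversed. So the stabiliser of both hexagons induces at most four symmetries on each. It contains $-1$, so its image in $Co_1$ has order at most $16\cdot384/2=3072$. Since $|H|=55180984320$, we get $\mu\le3072\,n/|H|<4.2$. $\square$

The two relevant actions of $Fi_{24}$ are on unordered *pairs* of commuting transpositions and on *lines*. A line is the set of three transpositions in a subgroup $S_3$. The stabilisers are $(2\times2.Fi_{22}){:}2$ and $S_3\times O_8^+(3){:}S_3$, and the degrees are $4860485028$ and $14081405184$.

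We use the following standard facts [At, Wi, WA].

* The commuting graph on the transpositions of $Fi_{24}$ is a rank 3 graph with parameters $(306936,31671,3510,3240)$.
* If $V$ is the four-group generated by two commuting transpositions, then $C(V)/V\cong Fi_{22}$.
* There is a subgroup $S_4$, generated by transpositions, with centraliser $O_8^+(2){:}S_3$ of order $1045094400$.
* The action of $Fi_{22}$ on the $61776$ cosets of $O_8^+(2){:}S_3$ has subdegrees $1,1575,22400,37800$.

**Lemma 4.** *For $Fi_{24}$ we have $\mu<1.76$ on pairs and $\mu<2.2$ on lines. For $Fi_{24}'$ we have $\mu<4.4$ in both actions.*

*Proof.* Fix distinct commuting transpositions $a,a'$. Put $V=\langle a,a'\rangle$ and $C=C_{Fi_{24}}(V)$. Let $X$ be the set of transpositions commuting with neither $a$ nor $a'$. The graph parameters give $|X|=247104=4\cdot61776$.

For a suitable $x\in X$, the group $\langle a,x,a'\rangle$ is the $S_4$ above, so $|C:C_x|=|X|$. Thus $C$ is transitive on $X$. The orbits $\bar x=x^V$ have size four, and $C/V$ permutes them with the four subdegrees above.

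Fix $x\in X$. The number of members of $\bar y$ commuting with $x$ depends only on the $C$-orbit of $(\bar x,\bar y)$. Call this number $i$ for subdegree 22400 and $j$ for subdegree 37800.

Now $x$ commutes with at most $31671$ other members of $X$, so $j=0$ and $i\le1$. It commutes with at least $31671-2\cdot3240$ members, which exceeds $4(1+1575)$. Hence $i=1$.

*Pairs.* Consider the ordered commuting pairs $(x,y)$ with $(\bar x,\bar y)$ in the orbital of valency 22400. Since $i=1$, such a pair is determined by $x$ and $\bar y$, so $C$ is transitive on them. Hence
$$d\ge247104\cdot22400/2=2767564800,$$
and $\mu<1.76$.

*Lines.* Take $(\bar x,\bar y)$ in the orbital of valency 37800. Let $K$ be the stabiliser of both lines $\{a,x,x^a\}$ and $\{a',y,y^{a'}\}$. Since $j=0$, the only commuting pair with one member on each line is $(a,a')$. So $K\le C$.

Also $K\cap V=1$, because $a'$ and $aa'$ move the first line and $a$ moves the second. Thus $K$ embeds in the stabiliser of $(\bar x,\bar y)$ in $Fi_{22}$, which has order $1045094400/37800=27648$. Hence $d\ge|H|/27648=6448150800$, and $\mu<2.2$.

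Finally, passing to a transitive subgroup of index two at worst halves $d$, and so at most doubles $\mu$. $\square$

## 5. The Baby Monster on its transpositions

Let $G=\mathbb B$ act by conjugation on its $n=13571955000$ transpositions, the class 2A. The character table gives $Q_4<0.3$, as evaluated in [dV]. We use three standard facts. For (B1) and (B2), which go back to Fischer and Stroth, see [BMW, §§5.1–5.2]. For (B3) see [At].

**(B1)** A product of two transpositions has order at most 4. The pairs with product of order 4 form a single orbital. Its valency is $\rho n=11174042880$, so $\rho>0.823$. Its stabiliser is $2^{1+20}.U_4(3).2^2$, of order $2^{21}\cdot13063680$.

**(B2)** For a transposition $t$, we have $G_t/\langle t\rangle\cong{}^2E_6(2){:}2$. Each long root element of this quotient lifts to one transposition $s$ and one 2B-element $ts$. The group $G_{t,s}/\langle t\rangle$ is the corresponding parabolic subgroup $2^{1+20}{:}U_6(2){:}2$.

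**(B3)** The centraliser of a 2B-element $z$ is $E.Co_2$, where $E=2^{1+22}$ is extraspecial and $E/\langle z\rangle$ is irreducible. The action of $Co_2$ of degree 2300 has nontrivial subdegrees 891 and 1408, with two-point stabilisers $2^9{:}L_3(4){:}2$ and $U_4(3).2^2$. The point stabiliser acts on the suborbit of length 1408 with subdegrees $1,567,840$.

Recall also that opposite long root elements in (B2) generate $SL_2(2)\cong S_3$. The unipotent radical $2^{1+20}$ belonging to one long root element acts regularly on the long root elements opposite to it.

**Lemma 5.** *There are transpositions $u,v,w$ such that $uv$ has order 4 and $|G_{u,v,w}|\le15552$.*

*Proof.* Take $t,s$ as in (B2). Put $z=ts$ and $C=C_G(z)=E.Co_2$.

*Choice of $u$ and $v$.* The subgroup $C_C(t)=G_{t,s}$ has index 4600 in $C$. Every nontrivial conjugacy class of $Co_2$ has more than 4600 elements, so $t\in E$. Thus $t^C$ consists of 2300 pairs $\bar x=\{x,xz\}$, permuted transitively by $Co_2$.

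By irreducibility, $t^C$ generates $E$, so some two of its members do not commute. Their commutator is $z$ and their product has order 4. Their common centraliser therefore lies in $C$, and by (B1) it involves $U_4(3)$. It follows that the orbital of valency 1408 consists of noncommuting pairs.

Choose $u,v\in t^C$ so that $\bar t$ and $\bar v$ lie in the suborbit of length 1408 at $\bar u$, and $\bar v$ lies in an orbit of length 840 under the stabiliser of $\bar u,\bar t$. Then $[u,v]=[u,t]=z$. The stabiliser of $\bar u,\bar t,\bar v$ in $Co_2$ has order
$$\frac{|Co_2|}{2300\cdot1408\cdot840}=15552 .$$

*Choice of $w$.* Let $w\in G_t$ be a transposition whose image modulo $\langle t\rangle$ is a long root element opposite to the image of $s$. By (B1), $sw$ has order 3. Since $t$ commutes with $s$ and $w$,
$$(zw)^3=t^3(sw)^3=t.$$

*The stabiliser.* The group $L=G_{u,v,w}$ centralises $z=[u,v]$, and hence also $t=(zw)^3$. So $L\le C$, and its image in $Co_2$ has order at most 15552.

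It remains to show that $L\cap E=1$. The group $C_E(t)$ is a normal 2-subgroup of $G_{t,s}$, so modulo $\langle t\rangle$ it lies in the unipotent radical. This radical acts regularly on the opposite root elements, and $L$ fixes $w$. Hence $L\cap E\le\langle t\rangle$. But $t$ does not commute with $u$, so $L\cap E=1$. $\square$

**Proposition 6.** *In this action, $\mathcal G(G)\le4$.*

*Proof.* Otherwise (∗) gives a bad triple $(\alpha,\beta,\gamma)$ that begins a greedy base. Since $\rho>1/2$, the pair $(\alpha,\beta)$ is conjugate to $(u,v)$. Let $\delta n$ be the length of the $G_{\alpha,\beta}$-orbit of $\gamma$. This is a longest orbit, so Lemma 5 gives
$$\delta\ge\frac{2^{21}\cdot13063680}{15552\,n}>0.129 .$$
The orbit $T=(\alpha,\beta,\gamma)^G$ consists of $\rho\delta n^3$ bad triples.

Suppose that $T$ is not invariant under the cyclic shift of coordinates. Then its three shifts are disjoint orbits of bad triples. The first part of Lemma 1 gives $Q_4\ge3\rho\delta>0.31$.

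Suppose instead that $T$ is invariant. Prescribing the first two coordinates leaves at most $\delta n$ members of $T$, so the same holds for any two coordinates. The second part of Lemma 1 gives
$$Q_4\ge\frac{4\rho\delta}{1+3\delta}>\frac{4\cdot0.823\cdot0.129}{1.387}>0.306 .$$

Both cases contradict $Q_4<0.3$. $\square$
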